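\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\numberwithin{equation}{section}
\newcommand{\Pb}{\bar\Phi}
\newcommand{\FS}{F_{\mathrm S}}
\newcommand{\FC}{F_{\mathrm C}}

\begin{document}

\begin{center}
{\Large\bf Positive Correlation Does Not Protect the Hochberg and Simes
Procedures in Group Sequential Trials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\emph{\textbf{Abstract}}: With a single analysis, the Hochberg, Simes
and Benjamini--Hochberg procedures are valid for one-sided normal tests with
nonnegative correlations. We show that this guarantee does not extend to group
sequential trials. For common boundaries and a common correlation, we find the
leading term of the excess type I error at small levels. It gives an explicit
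correlation threshold below which Pocock boundaries with delayed recycling are
anticonservative on every schedule with an interim analysis. Classical Pocock
boundaries also fail on suitable schedules. We then determine how large the
error can be. For two endpoints, the worst-case error of the Hochberg procedure
is exactly $3\alpha/2-\alpha^2/2$. For any number of endpoints and any monotone
rule, the worst case under positive correlation lies between $1-e^{-b}$ and $b$,
where $b$ is the worst case under arbitrary dependence. Thus, unless the
boundaries are restricted, positive correlation provides no first-order
protection.

\section{Introduction}

Confirmatory trials often test several endpoints and examine the data more than
once. Each feature calls for an adjustment. Group sequential boundaries account
for the repeated analyses (Pocock, 1977; O'Brien and Fleming, 1979). For
multiple endpoints, a popular choice is the step-up procedure of Hochberg
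(1988), which rests on the inequality of Simes (1986). That inequality holds for
one-sided normal tests with nonnegative correlations (Sarkar and Chang, 1997;
Benjamini and Yekutieli, 2001). With a single analysis, therefore, the
investigator needs to know the signs of the correlations but not their values.

Several methods combine the two adjustments. Tang and Geller (1999) applied
closed testing to group sequential trials. Maurer and Bretz (2013) and Ye et
al.\ (2013) developed Bonferroni-based procedures, which are valid under any
dependence. Ye et al.\ (2013) and Xi and Tamhane (2015) considered holding
recycled significance level back for later analyses. Liu and Anderson (2008)
introduced sequential $p$-values, to which any multiple testing rule can be
applied. Tamhane, Xi and Gou (2021) proposed a group sequential Hochberg
procedure and supported its error control by simulation.

For independent endpoints, the Simes inequality justifies step-up testing with
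any nested family of valid boundaries. To our knowledge, it has not been settled
whether the same is true of positively correlated endpoints. Recent Gaussian
counterexamples do not answer the question. Those of Dobriban (2026) and Lei
(2026) have a single analysis and use false null hypotheses, together with
two-sided tests or negative correlations. For a single analysis under the global
null, even the two-sided Simes inequality has no known counterexample (Zhang,
2026).

We show that the answer is no. All our examples use one-sided tests, the global
null, and positive correlations that are constant over time. We first give a
criterion for inflation at small levels and obtain counterexamples with Pocock
boundaries. We then compute the worst-case error, exactly for two endpoints and
to first order in general. The classical bound for arbitrary dependence (Hommel,
1983; R\"ohmel and Streitberg, 1987) turns out to be sharp to first order within
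the positively correlated normal model.

Section 2 presents the model, the criterion, the counterexamples and the
two-endpoint bound. Section 3 treats many hypotheses and the false discovery
rate. Section 4 gives numerical values, and Section 5 discusses the scope of the
results. Proofs are in the Appendix.

\section{Method}

\subsection{Model and boundaries}

Consider $n\ge2$ hypotheses $H_i:\theta_i\le0$, examined at information times
$0<t_1<\dots<t_K$. We refer to the analyses as looks. The standardized
statistics $Z_{ik}$ are jointly normal, with
\begin{equation}\label{model}
E Z_{ik}=\theta_i\sqrt{t_k},\qquad
\operatorname{Cov}(Z_{ik},Z_{jl})=R_{ij}\sqrt{t_k/t_l}\quad(k\le l),
\end{equation}
where $R$ is a correlation matrix with nonnegative entries. The endpoints have
\emph{common correlation} $\rho$ if $R_{ij}=\rho$ for all $i\ne j$.
Probabilities are computed under the global null $\theta=0$, and there is no
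futility stopping. We write $\varphi$ and $\Pb$ for the standard normal density
and upper tail, and $z_p=\Pb^{-1}(p)$.

Let $0<u_1\le\dots\le u_n<1$ be the levels at which a hypothesis may be tested.
For each level, the design specifies boundaries $c_{ik}(u_r)$ that are
nonincreasing in $r$. The value $+\infty$ means that no test is made. The
crossing events
$$
A_i(u_r)=\{Z_{ik}\ge c_{ik}(u_r)\text{ for some }k\}
$$
must satisfy $\Pr\{A_i(u_r)\}\le u_r$. The boundaries are \emph{exact} if
equality holds, and \emph{common} if they do not depend on $i$.

Two exact families will serve as examples. A \emph{classical Pocock} boundary
is, at each level, constant over the looks at which the endpoint is tested. A
\emph{Pocock boundary with delayed recycling} is constant at level $u_1$. At
higher levels its interim values stay the same and only its final value is
lowered.

\subsection{Step-up rules and type I error}

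The Hochberg procedure uses the levels $u_r=\alpha/(n-r+1)$. The Simes test and
the procedure of Benjamini and Hochberg (1995) use $u_r=r\alpha/n$. The two
choices coincide for $n=2$. Either can be applied sequentially in two ways.
\begin{quote}
The \emph{stagewise rule} makes a rejection if, for some $r$ and some look $k$,
at least $r$ endpoints satisfy $Z_{ik}\ge c_{ik}(u_r)$.

The \emph{cumulative rule} makes a rejection if, for some $r$, at least $r$ of
the events $A_1(u_r),\dots,A_n(u_r)$ occur.
\end{quote}
The cumulative rule is the step-up rule applied to sequential $p$-values. Let
$\FS$ and $\FC$ be the respective probabilities of making a rejection, so that
$\FS\le\FC$. Under the global null the first rejection is already an error.
These probabilities are therefore both the familywise error rate and the false
discovery rate, however the trial proceeds afterwards. When $R$ is the identity,
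the Simes inequality gives $\FC\le\alpha$ for both choices of levels.

\subsection{A criterion for inflation}

For standard normal $X,Y$ with correlation $\rho$, put
$q_\rho(p)=\Pr(X\ge z_p,\,Y\ge z_p)$. The first result identifies the leading
term of the excess error (see Appendices A.1 and A.2 for the proof).

\begin{thm}\label{criterion}
Fix $n$, the information times, and a common correlation $\rho\in(0,1)$, and let
$s=1/(1+\rho)$. For each $\alpha$, take common exact boundaries with
$u_1=\alpha/n$ and $u_n\le\alpha$. Suppose that, as $\alpha\to0$,
$$
\Pb\{c_k(u_1)\}/\alpha\to a_k,\qquad \Pb\{c_k(u_2)\}/\alpha\to d_k
\qquad(1\le k\le K).
$$
Then, for both $F=\FS$ and $F=\FC$,
\begin{equation}\label{limit}
\lim_{\alpha\to0}\frac{F-\alpha}{q_\rho(\alpha)}
=\binom n2\sum_{k=1}^K\bigl\{(d_k^s-a_k^s)^2-a_k^{2s}\bigr\}.
\end{equation}
\end{thm}

The two terms in \eqref{limit} describe competing effects. If two endpoints both
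cross at level $u_1$, two errors merge into one, which lowers the error rate. If
both cross at level $u_2$ but not at $u_1$, the step-up rule makes an additional
error. Positive correlation makes both coincidences more likely, and does so
mainly within a single look. The second effect can dominate when $u_1$ is spread
over several looks while $u_2-u_1$ is concentrated on one.

\begin{cor}\label{threshold}
Let $\gamma=1$ for the Simes levels and $\gamma=1/(n-1)$ for the Hochberg
levels, and define
$$
\rho^*=\frac{\log(1+\gamma K)}{\log(1+\sqrt K)}-1 .
$$
Fix any $K$ information times and a common correlation $\rho\in(0,1)$, and use
common Pocock boundaries with delayed recycling. For all sufficiently small
$\alpha$, both rules have error above $\alpha$ if $\rho<\rho^*$, and below
$\alpha$ if $\rho>\rho^*$.
\end{cor}

For example, with two endpoints and one interim analysis, $\rho^*\approx0.246$,
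whenever the interim analysis takes place.

\subsection{Classical Pocock boundaries}

For common classical Pocock boundaries, $d_k=(1+\gamma)a_k$ and the limit
\eqref{limit} is negative. This might suggest that delayed recycling is the only
source of trouble. However, Theorem \ref{criterion} fixes a common schedule and
the correlation before letting $\alpha$ tend to zero. Without these
restrictions, the classical boundaries fail as well (Appendices A.3 and A.4).

\begin{thm}\label{pocock}
Consider two endpoints with $u_1=\alpha/2$, $u_2=\alpha$ and classical Pocock
boundaries. The following hold for every sufficiently small $\alpha$.
\begin{enumerate}
\item[(a)] There is a design in which each endpoint is tested three times, once
at a shared look, such that $\FS>\alpha$ for some $\rho\in(0,1)$.
\item[(b)] There is a schedule, shared by both endpoints, such that
$\FC>\alpha$ for all sufficiently small $\rho>0$.
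\end{enumerate}
\end{thm}

In part (b), the two sequential $p$-values are exchangeable and exactly uniform,
and they are decreasing functions of positively correlated normal variables.
They nevertheless violate the Simes inequality.

\subsection{Worst-case error}

The excess error in Theorem \ref{criterion} is of smaller order than $\alpha$.
The next result shows that it can be comparable to $\alpha$, at any nominal
level. The proof is in Appendix A.5.

\begin{thm}\label{two}
Fix the levels $u_1\le\dots\le u_n$.
\begin{enumerate}
\item[(a)] For common Pocock boundaries with delayed recycling, the supremum of
$\FS$ over schedules and common correlations $\rho\in(0,1)$ is at least
$$
1-(1-u_1)^{n-1}(1-u_n).
$$
\item[(b)] If $n=2$, every design in model \eqref{model} satisfies
$\FC\le1-(1-u_1)(1-u_2)$.
\end{enumerate}
In particular, for every $\alpha\in(0,1)$, the worst-case error of either
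version of the two-endpoint Hochberg procedure is exactly
$3\alpha/2-\alpha^2/2$.
\end{thm}

Partial nulls do not raise the two-endpoint bound. A single true hypothesis is
rejected with probability at most $u_2$, and negative values of $\theta_i$ only
reduce the chance of crossing.

Part (a) also limits what any step-up rule can achieve. Suppose that it starts
from the Bonferroni level $u_1=\alpha/n$ and has error at most $\alpha$ on all
these designs. Then
$$
u_n\le1-\frac{1-\alpha}{(1-\alpha/n)^{n-1}}=\frac\alpha n+O(\alpha^2),
$$
so to first order all its levels are the Bonferroni level.

\section{Application to many hypotheses}

The loss of protection is not particular to step-up rules. Call the set of pairs
$(i,r)$ for which $A_i(u_r)$ occurs the \emph{crossing pattern}. A
\emph{monotone rule} rejects on a collection of patterns that is closed under
enlargement. Let $b$ be its largest rejection probability over all joint
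distributions of events $A_i(u_1)\subseteq\dots\subseteq A_i(u_n)$ with
$\Pr\{A_i(u_r)\}\le u_r$. Thus $b$ is the error that can be guaranteed with no
assumption on dependence.

\begin{thm}\label{general}
For any monotone rule, the supremum of its rejection probability over designs
with a common correlation $\rho\in(0,1)$ lies between $1-e^{-b}$ and $b$. For
step-up rules, the same bounds hold for the supremum of $\FS$.
\end{thm}

For a step-up rule, with $u_0=0$,
\begin{equation}\label{hommel}
b=\sum_{r=1}^n\frac nr\,(u_r-u_{r-1})
\end{equation}
whenever this sum is at most one (Hommel, 1983; R\"ohmel and Streitberg, 1987).
Appendix A.6 proves Theorem \ref{general} and recalls the short proof of
\eqref{hommel}. For the Simes levels, $b=\alpha(1+1/2+\dots+1/n)$. Hence, as
$\alpha\to0$, the group sequential Benjamini--Hochberg procedure needs the full
harmonic correction of Benjamini and Yekutieli (2001) if arbitrary boundaries
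are allowed, even though all correlations are positive.

The designs behind Theorem \ref{general} give different boundaries to different
endpoints. Logarithmic inflation persists when all endpoints are monitored in
the same way (Appendix A.7).

\begin{thm}\label{common}
Let $n=2^m$ and $u_r=r\alpha/n$. The supremum of $\FS$ over schedules, common
boundaries, and nonsingular correlation matrices $R$ with positive entries is at
least
$$
1-\exp\{-\alpha(1+m/2)\}.
$$
\end{thm}

At a fixed nominal level, the worst-case false discovery rate therefore tends to
one as $m$ grows.

\section{Operating Characteristics}

The values in this section are evaluations of the formulas above. For the Simes
levels, and hence for the two-endpoint Hochberg procedure, the threshold
$\rho^*$ is $0.246$, $0.379$, $0.465$, $0.526$ and $0.681$ for $K=2,3,4,5$ and
$10$. Adding looks widens the range of harmful correlations, and $\rho^*\to1$ as
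$K\to\infty$.

Table \ref{tab} shows the worst-case errors at one-sided level $0.025$. With
eight endpoints, the error of the Hochberg procedure can exceed twice its
nominal value. The lower bounds for unrestricted boundaries are close to the
upper bounds throughout, and most of the inflation is already possible with
common boundaries.

\begin{table}[ht]
\centering
\caption{Bounds on the worst-case type I error under positive correlation at
$\alpha=0.025$, from Theorems \ref{two}--\ref{common}. Lower bounds are rounded
down and upper bounds are rounded up.}\label{tab}
\medskip
\begin{tabular}{lcccc}
\hline\hline
 & & \multicolumn{2}{c}{Lower bound} & \\ \cline{3-4}
Levels & $n$ & Common boundaries & Any boundaries & Upper bound\\ \hline
Both     & 2 & 0.0371 & 0.0371 & 0.0372\\
Hochberg & 4 & 0.0431 & 0.0461 & 0.0473\\
         & 8 & 0.0461 & 0.0507 & 0.0521\\
Simes    & 4 & 0.0487 & 0.0507 & 0.0521\\
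         & 8 & 0.0605 & 0.0656 & 0.0680\\
\hline\hline
\end{tabular}
\end{table}

\section{Discussion}

Valid marginal boundaries and positive correlation are together insufficient to
justify a step-up procedure in a group sequential trial. Validity also depends
on how the boundary changes with the level, and a calculation under independence
need not be conservative. When the correlation is unknown, the error of the
particular design should be evaluated over its plausible range. Bonferroni-based
procedures are unaffected.

Our results have two limits. First, the large errors in Table \ref{tab} are
approached with many widely spaced looks and strong correlations. They show what
can be guaranteed in general, and they do not estimate the inflation in a
typical trial. Second, we do not decide whether the stagewise rule is valid at
every level in the special case of a shared schedule and common classical Pocock
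or O'Brien--Fleming boundaries. For that case, Theorem \ref{criterion} gives
only validity under the global null at sufficiently small levels, with the
schedule and a common correlation held fixed.

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Benjamini, Y. and Hochberg, Y. (1995). Controlling the false discovery rate: a
practical and powerful approach to multiple testing. \emph{J. R. Statist. Soc.
B} 57, 289--300.

Benjamini, Y. and Yekutieli, D. (2001). The control of the false discovery rate
in multiple testing under dependency. \emph{Ann. Statist.} 29, 1165--1188.

Dobriban, E. (2026). The Benjamini--Hochberg procedure can fail to control the
FDR for correlated two-sided Gaussian tests. arXiv:2607.12208.

Hochberg, Y. (1988). A sharper Bonferroni procedure for multiple tests of
significance. \emph{Biometrika} 75, 800--802.

Hommel, G. (1983). Tests of the overall hypothesis for arbitrary dependence
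structures. \emph{Biom. J.} 25, 423--430.

Ledford, A. W. and Tawn, J. A. (1996). Statistics for near independence in
multivariate extreme values. \emph{Biometrika} 83, 169--187.

Lei, L. (2026). How much can Gaussian dependence inflate the Benjamini--Hochberg
procedure's FDR? arXiv:2607.14812.

Liu, Q. and Anderson, K. M. (2008). On adaptive extensions of group sequential
trials for clinical investigations. \emph{J. Amer. Statist. Assoc.} 103,
1621--1630.

Marshall, A. W. and Olkin, I. (1967). A multivariate exponential distribution.
\emph{J. Amer. Statist. Assoc.} 62, 30--44.

Maurer, W. and Bretz, F. (2013). Multiple testing in group sequential trials
using graphical approaches. \emph{Stat. Biopharm. Res.} 5, 311--320.

O'Brien, P. C. and Fleming, T. R. (1979). A multiple testing procedure for
clinical trials. \emph{Biometrics} 35, 549--556.

Pickands, J. (1969). Upcrossing probabilities for stationary Gaussian processes.
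\emph{Trans. Amer. Math. Soc.} 145, 51--73.

Pocock, S. J. (1977). Group sequential methods in the design and analysis of
clinical trials. \emph{Biometrika} 64, 191--199.

R\"ohmel, J. and Streitberg, B. (1987). Zur Konstruktion globaler Tests.
\emph{EDV in Medizin und Biologie} 18, 7--11.

Sarkar, S. K. and Chang, C.-K. (1997). The Simes method for multiple hypothesis
testing with positively dependent test statistics. \emph{J. Amer. Statist.
Assoc.} 92, 1601--1608.

Sibuya, M. (1960). Bivariate extreme statistics, I. \emph{Ann. Inst. Statist.
Math.} 11, 195--210.

Simes, R. J. (1986). An improved Bonferroni procedure for multiple tests of
significance. \emph{Biometrika} 73, 751--754.

Slepian, D. (1962). The one-sided barrier problem for Gaussian noise. \emph{Bell
Syst. Tech. J.} 41, 463--501.

Spitzer, F. (1956). A combinatorial lemma and its application to probability
theory. \emph{Trans. Amer. Math. Soc.} 82, 323--339.

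Tamhane, A. C., Xi, D. and Gou, J. (2021). Group sequential Holm and Hochberg
procedures. \emph{Stat. Med.} 40, 5333--5350.

Tang, D.-I. and Geller, N. L. (1999). Closed testing procedures for group
sequential clinical trials with multiple endpoints. \emph{Biometrics} 55,
1188--1192.

Xi, D. and Tamhane, A. C. (2015). Allocating recycled significance levels in
group sequential procedures for multiple endpoints. \emph{Biom. J.} 57, 90--107.

Ye, Y., Li, A., Liu, L. and Yao, B. (2013). A group sequential Holm procedure
with multiple primary endpoints. \emph{Stat. Med.} 32, 1112--1124.

Zhang, X. (2026). Exact Simes inequalities for two-sided Gaussian tests.
arXiv:2611.02513.
\par\endgroup

\section*{Appendix}
\renewcommand{\thesection}{A}
\setcounter{subsection}{0}
\setcounter{equation}{0}

\subsection{Preliminary facts}

We use Slepian's (1962) inequality in the following form. For a centered normal
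vector with unit variances, the probability of any lower orthant, and of any
upper orthant, does not decrease when the correlation matrix is increased
entrywise.

We also use a continuity principle. Suppose the number of statistics is fixed
and their covariance matrix and thresholds converge. Then the probability of any
event determined by threshold crossings converges, because no limiting marginal
has an atom. In particular, if the looks are divided into groups and the ratios
of times between groups tend to infinity, \eqref{model} shows that the groups
are independent in the limit. A constant defined by an exact crossing
probability converges as well, since the limiting probability is continuous and
strictly monotone in that constant.

The following tail estimate is classical (Sibuya, 1960; Ledford and Tawn, 1996).

\begin{lem}\label{tail}
Let $X,Y$ be standard bivariate normal with correlation $\rho\in[0,1)$, and let
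$s=1/(1+\rho)$. If $p/\alpha\to x$ and $p'/\alpha\to y$ as $\alpha\to0$, with
$x,y\in[0,\infty)$, then
$$
\Pr(X\ge z_p,\,Y\ge z_{p'})/q_\rho(\alpha)\to(xy)^s .
$$
Moreover, $q_\rho(\alpha)$ is of exact order $z_\alpha^{-2}e^{-sz_\alpha^2}$.
Consequently $q_\rho(\alpha)=o(\alpha)$, and
$q_{\rho'}(\alpha)=o\{q_\rho(\alpha)\}$ for $0\le\rho'<\rho$.
\end{lem}

\begin{proof}
Put $z=z_\alpha$ and let $f$ be the joint density. Then
$$
\frac{f(z+v/z,\,z+w/z)}{f(z,z)}
=\exp\Bigl\{-s(v+w)-\frac{v^2-2\rho vw+w^2}{2(1-\rho^2)z^2}\Bigr\},
$$
which is at most $e^{-s(v+w)}$ and converges to it. For $x,y>0$, Mills' ratio
gives $z(z_p-z)\to-\log x$ and $z(z_{p'}-z)\to-\log y$. By dominated
convergence,
$$
\Pr(X\ge z_p,\,Y\ge z_{p'})\sim f(z,z)(xy)^s/(sz)^2 .
$$
The case $xy=0$ follows by monotonicity. Finally, $f(z,z)$ is a constant times
$e^{-sz^2}$, with $s>1/2$, whereas $\alpha\sim\varphi(z)/z$.
\end{proof}

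\subsection{Proof of Theorem \ref{criterion} and Corollary \ref{threshold}}

Put $z=z_\alpha$. Every boundary is at least $z$, because $u_n\le\alpha$. Let
$\mathcal E$ be the event that one of the following occurs:
\begin{enumerate}
\item[(i)] $Z_{ik}\ge z$ and $Z_{jl}\ge z$ for some $i\ne j$ and $k\ne l$;
\item[(ii)] three endpoints are at least $z$ at the same look.
\end{enumerate}
Each pair in (i) has a fixed correlation below $\rho$. For each triple in (ii),
a tail bound for the sum gives probability at most
$\exp[-3z^2/\{2(1+2\rho)\}]$, and $3/\{2(1+2\rho)\}>s$ because $\rho<1$. Lemma
\ref{tail} therefore gives $\Pr(\mathcal E)=o\{q_\rho(\alpha)\}$.

Outside $\mathcal E$, at most two endpoints ever reach $z$. If two do, each
reaches it at exactly one look, and that look is the same for both. Write
$A_i=A_i(u_1)$. By checking the cases of zero, one and two such endpoints, we
see that outside $\mathcal E$ the rejection indicator of either rule equals
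\begin{align*}
\sum_i1_{A_i}
&-\sum_{i<j}\sum_k1\{Z_{ik},Z_{jk}\ge c_k(u_1)\}\\
&+\sum_{i<j}\sum_k1\{c_k(u_2)\le Z_{ik},Z_{jk}<c_k(u_1)\}.
\end{align*}
This expression is bounded by a constant depending on $n$ and $K$, so its
expectation is $F+o\{q_\rho(\alpha)\}$. The first sum has expectation $\alpha$.
Divide the remaining expectations by $q_\rho(\alpha)$. By Lemma \ref{tail}, each
term of the second sum converges to $a_k^{2s}$, and each term of the third
converges to $d_k^{2s}-2a_k^sd_k^s+a_k^{2s}$. This proves \eqref{limit}.

For the corollary, Lemma \ref{tail} shows that one endpoint reaches $z$ at two
different looks with probability $o(\alpha)$. Exactness and the Bonferroni
inequalities then give
$$
\sum_k\Pb\{c_k(u_r)\}=u_r+o(\alpha).
$$
Since $u_2=(1+\gamma)u_1$, it follows that $a_k=a:=1/(nK)$ for all $k$, that
$d_k=a$ for $k<K$, and that $d_K=(1+\gamma K)a$. The sum in \eqref{limit} equals
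$$
a^{2s}\bigl[\{(1+\gamma K)^s-1\}^2-K\bigr],
$$
which has the sign of $\rho^*-\rho$. \qed

\subsection{Proof of Theorem \ref{pocock}(a)}

Test the first endpoint at times $1,L,2L$ and the second at times $1,L^2,2L^2$.
Fix $\alpha$, and let $L\to\infty$ and $\rho\uparrow1$. In the limit the two
statistics at time $1$ coincide. Each endpoint also has its own pair of
statistics with correlation $\kappa=1/\sqrt2$. The shared statistic and the two
pairs are mutually independent.

The Pocock constants of both endpoints have the same limit $c(u)$. Put
$\pi(u)=\Pb\{c(u)\}$, and let $h(u)=2\pi(u)-q_\kappa\{\pi(u)\}$ be the crossing
probability of a pair. Exactness means that $u=\pi(u)+h(u)-\pi(u)h(u)$. Hence,
as $u\to0$,
$$
h(u)=u-\pi(u)+O(u^2),\qquad 3\pi(u)=u+q_\kappa\{\pi(u)\}+O(u^2),
$$
and in particular $\pi(u)\sim u/3$.

In the limit, the stagewise rule rejects when the shared statistic reaches
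$c(\alpha)$ or either pair reaches $c(\alpha/2)$. Its error is
\begin{align*}
F_\infty&=1-\{1-\pi(\alpha)\}\{1-h(\alpha/2)\}^2\\
&=\alpha+\pi(\alpha)-2\pi(\alpha/2)+O(\alpha^2)\\
&=\alpha+\tfrac13\bigl[q_\kappa\{\pi(\alpha)\}
-2q_\kappa\{\pi(\alpha/2)\}\bigr]+O(\alpha^2).
\end{align*}
Let $s=1/(1+\kappa)>1/2$. Since $\alpha^2=q_0(\alpha)=o\{q_\kappa(\alpha)\}$,
Lemma \ref{tail} yields
$$
\frac{F_\infty-\alpha}{q_\kappa(\alpha)}\to3^{-1-2s}(1-2^{1-2s})>0 .
$$
Thus $F_\infty>\alpha$ for all small $\alpha$. For each such $\alpha$, the
strict inequality persists for some finite $L$ and some $\rho<1$. \qed

\subsection{Proof of Theorem \ref{pocock}(b)}

\emph{Step 1: the derivative at independence.} Let $\Gamma$ be the correlation
matrix of the $K$ statistics of one endpoint. Choose unit vectors
$e_k\in\mathbb R^K$ with Gram matrix $\Gamma$. We may write
$Z_{ik}=\langle e_k,\xi_i\rangle$, where $\xi_1,\xi_2$ are standard normal
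vectors with cross-covariance $\rho I$. Let $A\subset C\subset\mathbb R^K$ be
the crossing regions at levels $\alpha/2$ and $\alpha$, and let
$B=C\setminus A$. Then
$$
\FC-\alpha=\Pr(\xi_1,\xi_2\in B)-\Pr(\xi_1,\xi_2\in A),
$$
which vanishes at $\rho=0$.

For a set $D$, put $\mu(D)=E[\xi_11\{\xi_1\in D\}]$. The derivative in $\rho$ of
the log joint density at $\rho=0$ is $\langle\xi_1,\xi_2\rangle$. Hence
$$
\frac{d\FC}{d\rho}\Big|_{\rho=0}=\|\mu(C)-\mu(A)\|^2-\|\mu(A)\|^2
\ge\|\mu(C)\|\bigl\{\|\mu(C)\|-2\|\mu(A)\|\bigr\}.
$$
It is enough to find a schedule with
\begin{equation}\label{goal}
\|\mu(C)\|>2\|\mu(A)\| .
\end{equation}
Both sides are continuous in nonsingular $\Gamma$. We may therefore prove
\eqref{goal} for independent groups of looks, and afterwards separate the groups
by large finite time ratios.

Define
$$
G_k(c)=\Pr(Z_{1l}<c\text{ for all }l\ne k\mid Z_{1k}=c),
$$
and put $G=\sum_kG_k$ and $Q=\sum_{k,l}\Gamma_{kl}G_kG_l$. The region
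$D_c=\{\xi:\max_k\langle e_k,\xi\rangle\ge c\}$ has probability
$P(c)=\int_c^\infty\varphi(y)G(y)\,dy$. Gaussian integration by parts gives
$\mu(D_c)=\varphi(c)\sum_kG_k(c)e_k$. Thus \eqref{goal} holds if
$$
M(c)=\frac{\|\mu(D_c)\|}{P(c)}=\frac{\varphi(c)\sqrt{Q(c)}}{P(c)}
$$
is strictly decreasing between the Pocock constants $c(\alpha)$ and
$c(\alpha/2)$.

Regression on $Z_{1k}$ shows that
\begin{equation}\label{resid}
G_k(c)=\Pr(V_l<c\beta_{kl}\text{ for all }l\ne k),\qquad
\beta_{kl}=\sqrt{\frac{1-\Gamma_{kl}}{1+\Gamma_{kl}}},
\end{equation}
where the standardized residuals $V_l$ have a joint normal law that does not
depend on $c$.

\emph{Step 2: a random walk estimate.} Let $S_i$ be a random walk with standard
normal increments. Put $\psi_j(x)=\Pr(S_i<xi,\ 1\le i\le j)$, with $\psi_0=1$,
and
$$
H_J(x)=\sum_{j=1}^J\psi_{j-1}(x)\psi_{J-j}(x).
$$
Then $H_J(x)/J\to\psi_\infty(x)^2$ as $J\to\infty$. For $x>0$, Spitzer's (1956)
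formula states that
$$
\psi_\infty(x)=\exp\Bigl\{-\sum_{i\ge1}i^{-1}\Pb(x\sqrt i)\Bigr\}>0 .
$$
For $x<1$, keep the terms with $i\le x^{-2}$ and use $\Pb(y)\ge1/2-y$ for
$y\ge0$. The sum is then at least $\log(1/x)-2$, so $\psi_\infty(x)\le e^2x$.

Consequently there are $x_0\in(0,1)$ and a finite $J$ with
$H_J(x_0)/x_0<H_J(1)$. By the mean value theorem applied to $H_J(x)/x$, some
$x_*\in(x_0,1)$ satisfies
$$
\eta_0:=x_*H_J'(x_*)/H_J(x_*)>1 .
$$
Fix $J$, $x_*$ and $\eta\in(1,\eta_0)$. None of them depends on $\alpha$.

\emph{Step 3: the schedule.} Put $z=z_\alpha$. We use $N=\lfloor z^{3/2}\rfloor$
short groups and one long group, all independent. Each short group has $J$
looks, with $\Gamma_{kl}=\exp(-2x_*^2|k-l|/z^2)$. This is the scale on which
high crossings cluster (Pickands, 1969). The long group has $\lfloor z\rfloor$
looks, with $\Gamma_{kl}=\exp(-|k-l|/z)$. Both structures arise from
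geometrically spaced times. The short groups will dominate $G$, and the long
group will dominate $Q$.

The total number of looks is $K=O(z^{3/2})$, and $\Pb(z+1)\le e^{-z}\alpha$.
Hence $c(\alpha)$ and $c(\alpha/2)$ lie in $[z,z+1]$ for large $z$. The
estimates below are uniform for $c\in[z,z+2]$ as $z\to\infty$.

The groups not containing look $k$ contribute to $G_k(c)$ a factor that is
$1+O\{K\Pb(z)\}$, with derivative $O\{K\varphi(z)\}$. These errors are smaller
than any power of $1/z$, so only the group containing $k$ matters.

In a short group, $c\beta_{kl}\to x_*\sqrt{|k-l|}$. The residuals on the two
sides of $k$ are independent, and on each side their correlation matrix
converges to that of $(S_i/\sqrt i)$, which is nonsingular. The multivariate
normal distribution function and its gradient are jointly continuous in the
argument and a nonsingular correlation matrix. Summing \eqref{resid} over one
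short group therefore gives
\begin{equation}\label{short}
\sum_kG_k(c)\to H_J(x_*),\qquad c\sum_kG_k'(c)\to x_*H_J'(x_*),
\end{equation}
and every $G_k'$ is nonnegative.

In the long group, $\beta_{kl}\le1$ and $c\beta_{kl}\ge\sqrt z/2$. By
\eqref{resid}, both $1-G_k(c)$ and $G_k'(c)$ are $O(ze^{-z/8})$. This group
contributes $O(z)=o(N)$ to $G$ and $o(1)$ to $G'$. With \eqref{short}, this
gives $cG'(c)/G(c)\to\eta_0$.

All correlations in the long group are at least $e^{-1}$, so $Q\ge z^2/(2e)$ for
large $z$. Also $Q'=2\sum_{k,l}\Gamma_{kl}G_kG_l'=O(N/z)$. Hence
$Q'/Q=O(z^{-3/2})$.

\emph{Step 4: conclusion.} For large $z$, $c\in[z,z+1]$ and $y\in[0,1]$, the
estimate for $G'/G$ gives $G(c+y)/G(c)\ge1+\eta y/c$. Therefore
$$
\frac{P(c)}{\varphi(c)G(c)}
\ge\int_0^1e^{-cy}\Bigl(1-\frac{y^2}2\Bigr)\Bigl(1+\frac{\eta y}c\Bigr)dy
=\frac1c+\frac{\eta-1}{c^3}+O(c^{-5}).
$$
It follows that
$$
(\log M)'(c)=-c+\frac{Q'(c)}{2Q(c)}+\frac{\varphi(c)G(c)}{P(c)}
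\le-\frac{\eta-1}c+O(z^{-3/2})<0
$$
throughout $[z,z+1]$ for large $z$. This proves \eqref{goal}. \qed

\subsection{Proof of Theorem \ref{two}}

For part (a), take $t_k=L^k$ and let $L\to\infty$, so that the looks become
independent. The interim boundaries tend to $z_\pi$, and the final boundary at
level $u_n$ tends to $z_{\pi'}$, where
$$
(1-\pi)^K=1-u_1,\qquad(1-\pi)^{K-1}(1-\pi')=1-u_n .
$$
The stagewise rule rejects if any endpoint crosses at an interim look. At each
such look, this has probability at least $n\pi-\binom n2q_\rho(\pi)$. It also
rejects if all $n$ final statistics reach $z_{\pi'}$, an event whose probability
we denote by $g_\rho(\pi')$. The limiting error is thus at least
$$
1-\Bigl\{1-n\pi+\binom n2q_\rho(\pi)\Bigr\}^{K-1}\{1-g_\rho(\pi')\}.
$$
Now let $K\to\infty$ with $\rho<1$ fixed. We have $K\pi\to-\log(1-u_1)$ and, by
Lemma \ref{tail}, $q_\rho(\pi)=o(\pi)$. The factor with exponent $K-1$ therefore
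tends to $(1-u_1)^n$. Also $\pi'\to\pi^*:=1-(1-u_n)/(1-u_1)$. Finally,
$g_\rho(\pi^*)\to\pi^*$ as $\rho\uparrow1$. The resulting bound is
$1-(1-u_1)^n(1-\pi^*)$, as claimed.

For part (b), neither rule rejects on $A_1(u_2)^c\cap A_2(u_1)^c$. This event is
a lower orthant, and all correlations between the two endpoints are nonnegative.
By Slepian's inequality, its probability is at least its value for independent
endpoints, which is at least $(1-u_2)(1-u_1)$. \qed

\subsection{Proof of Theorem \ref{general}}

The upper bound is the definition of $b$. For the lower bound, we turn a
worst-case distribution into a design in which the looks act as independent
shocks, as in the model of Marshall and Olkin (1967).

There are finitely many crossing patterns, so $b$ is attained. Let $w_\omega$ be
the probability of pattern $\omega$ under a distribution attaining it. Create
one look for each rejecting pattern with $w_\omega>0$, and put
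$\pi_\omega=1-e^{-w_\omega}$. At that look set
$$
c_{i\omega}(u_r)=
\begin{cases}
z_{\pi_\omega},&(i,r)\in\omega,\\
+\infty,&\text{otherwise.}
\end{cases}
$$
These boundaries are nonincreasing in $r$, because the events defining $\omega$
are nested. For any information times,
$$
\Pr\{A_i(u_r)\}\le\sum_{\omega\ni(i,r)}w_\omega\le u_r .
$$
If all $n$ statistics reach $z_{\pi_\omega}$ at look $\omega$, the entire
pattern $\omega$ occurs at that one look. The monotone rule then rejects, and so
does the stagewise version of a step-up rule. Separating the looks and letting
$\rho\uparrow1$ gives a limiting error of at least
$1-\prod_\omega(1-\pi_\omega)=1-e^{-b}$. \qed

\medskip
To verify \eqref{hommel}, let $T_i=1/r$ if $r$ is the smallest index for which
$A_i(u_r)$ occurs, and let $T_i=0$ if there is none. A step-up rejection implies
$\sum_iT_i\ge1$. Summation by parts gives $ET_i\le\sum_r(u_r-u_{r-1})/r$, which
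proves the upper bound.

For equality, take disjoint events indexed by $1\le r,j\le n$, with
probabilities $(u_r-u_{r-1})/r$. On event $(r,j)$, let the endpoints
$j,\dots,j+r-1$, counted modulo $n$, cross at level $u_r$ and above, and let no
other crossing occur. Each such event gives a rejection, and
$\Pr\{A_i(u_r)\}=u_r$ for all $i$ and $r$.

\subsection{Proof of Theorem \ref{common}}

For $0\le l\le m$, partition the endpoints into consecutive blocks of size
$2^l$. Give two distinct endpoints correlation $\rho_l$ if their smallest common
block has size $2^l$, where
$$
1=\rho_0>\rho_1>\dots>\rho_m>\rho_{m+1}=0 .
$$
Then $R=\sum_{l=0}^m(\rho_l-\rho_{l+1})U_l$, where $U_l$ is block diagonal with
all-ones blocks of size $2^l$. Since $U_0=I$, this is a nonsingular correlation
matrix with positive entries.

Put $\delta_0=\alpha/n$ and $\delta_l=2^{l-1}\alpha/n$ for $l\ge1$. Use $N_l$
looks of type $l$, and let $\pi_l=\delta_l/N_l$. At a look of type $l$, every
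endpoint has boundary $z_{\pi_l}$ at the levels $u_r$ with $r\ge2^l$, and
$+\infty$ at lower levels. These boundaries are common and nonincreasing in $r$,
and
$$
\Pr\{A_i(u_r)\}\le\sum_{l:\,2^l\le r}\delta_l\le u_r .
$$

Fix $\varepsilon\in(0,1/2)$. We choose the parameters in the order
$N_m,\rho_m,N_{m-1},\dots,\rho_1,N_0$. Given $\rho_{l+1}<1$, Lemma \ref{tail}
allows us to take $N_l$ so large that
$$
n\,q_{\rho_{l+1}}(\pi_l)\le\varepsilon\pi_l .
$$
For $l\ge1$, we then take $\rho_l\in(\rho_{l+1},1)$ so close to one that $2^l$
standard normals with common correlation $\rho_l$ all reach $z_{\pi_l}$ with
probability at least $(1-\varepsilon)\pi_l$. For $l=0$ this requirement holds
automatically.

Consider a look of type $l$ and the $n_l=n/2^l$ blocks of size $2^l$.
Correlations are at least $\rho_l$ within a block and at most $\rho_{l+1}$
between blocks. By the Slepian and Bonferroni inequalities, the probability that
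all members of some block cross is at least
$$
n_l(1-\varepsilon)\pi_l-\binom{n_l}2q_{\rho_{l+1}}(\pi_l)
\ge(1-2\varepsilon)n_l\pi_l .
$$
On this event the stagewise rule rejects, with $r=2^l$. After the looks are
separated, the limiting error is at least
$$
1-\prod_{l=0}^m\{1-(1-2\varepsilon)n_l\pi_l\}^{N_l}
\ge1-\exp\Bigl\{-(1-2\varepsilon)\sum_{l=0}^mn_l\delta_l\Bigr\}.
$$
The sum equals $\alpha(1+m/2)$. Letting $\varepsilon\downarrow0$ completes the
proof. \qed

\end{document}
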